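\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Lat}{Lat}
\newcommand{\Ind}{\mathsf{Ind}^{a}}
\newcommand{\Pro}{\mathsf{Pro}^{a}}
\newcommand{\allPro}{\mathsf{Pro}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\dTate}{\mathsf{Tate}^{\vee}}
\newcommand{\Index}{\mathsf{Index}}
\newcommand{\Gr}{Gr^{\le}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

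\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Exact Tate Realisations]{Exact Tate Realisations and Boundary Maps \\ for Arbitrary Open Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Wolfson factor the boundary map in the $K$-theory of coherent sheaves through relative Tate objects, using a functor which is exact only for affine open immersions. We construct an exact functor for every open immersion of Noetherian schemes, valued in relative Tate objects of dual type. Its index is the boundary map for every localising invariant. We prove that the change of target is necessary in general, and determine the reduced local rings for which the original target can be kept.
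\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A coherent sheaf on the punctured disc $\Spec k((x))$ is a Tate vector space over $k$, and the boundary map in $K$-theory measures the relative position of its lattices. What plays the role of this Tate vector space on a punctured disc of higher dimension?\medskip

The obvious candidate is the space of sections. On the punctured spectrum of $k[[x,y]]$, however, it sends the epimorphism $\Oc\to\Oc/y$ to the map $k[[x,y]]\to k((x))$, which is not onto. The same difficulty appears in the main theorem of Braunling, Groechenig and Wolfson \cite[Theorem 1.1]{BGW17}. For a Noetherian scheme $X$, an open immersion $j\colon U\hookrightarrow X$ and its closed complement $Z$, they factor the boundary map as
\begin{equation}\label{eqn:bgw}
\partial\colon\ \Omega K_{\Coh(U)}\xrightarrow{\ \T_Z\ }\Omega K_{\elTate(\Coh(X),\Coh_Z(X))}\xrightarrow{\ \mathsf{i}\ }K_{\Coh(Z)},
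\end{equation}
where $\mathsf i$ is their index map followed by d\'evissage. If $j$ is affine, the functor $\T_Z$ is exact. Otherwise it is exact only modulo Ind objects, and the first arrow is defined by inverting a homotopy equivalence. This leaves two problems.

\begin{enumerate}
\item Is $\partial$ the index of an \emph{exact} functor for every $j$?
\item If so, can one keep the target category of \eqref{eqn:bgw}?
\end{enumerate}

We show that the first has a positive answer, and the second in general a negative one.\medskip

(1) An object of $\elTate(\Coh(X),\Coh_Z(X))$ has a Pro part which is arbitrary and an Ind part which is supported on $Z$. We exchange these roles. For a category of sheaves $\M$, let $\dTate(\M,\Coh_Z(X))$ consist of the Pro objects $V$ of $\M$ which have a \emph{lattice}, that is, a subobject $L\in\Pro(\Coh_Z(X))$ with $V/L\in\M$.

\begin{theorem}\label{thm:main}
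Let $j\colon U\hookrightarrow X$ be any open immersion of Noetherian schemes, with closed complement $Z$. There is a canonical exact, $\Gamma(X,\Oc_X)$-linear functor
\[
\T\colon\Coh(U)\longrightarrow\dTate(\Mod(X),\Coh_Z(X))
\]
with the following properties.
\begin{enumerate}
\item For every localising invariant $E$ there is a homotopy commutative triangle
\[
\xymatrix{
\Omega E(\Coh(U)) \ar[d]_{\T} \ar[rr]^{\partial} && E(\Coh_Z(X)) \\
\Omega E(\dTate(\Mod(X),\Coh_Z(X))), \ar[urr]^{\sim}_{\Index}
}
\]
in which $\Index$ is an equivalence, given by the simplicial zig-zag \eqref{eqn:span}.
\item The lattices of $\T(\F)$ are exactly the $Z$-adic completions of the coherent subsheaves $N\subset j_*\F$ with $N|_U=\F$.
\end{enumerate}
If $X$ is semi-separated, the same holds with $\QCoh(X)$ in place of $\Mod(X)$, for a functor depending on a finite affine cover of $U$.
\end{theorem}

For $K$-theory this gives the factorisation \eqref{eqn:bgw} with an exact functor as its first arrow, for all $j$. For regular $X$ it also describes the boundary maps of $THH$ and $TC$ with supports. In the semi-separated case the target is the opposite of the relative Tate category of \cite{BGW17} for the pair $(\Coh(X)^{\op},\Coh_Z(X)^{\op})$. The Noetherian hypothesis cannot be weakened to coherence (Example \ref{ex:valuation}).

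The construction is short. In \cite{BGW17} the object $\T_Z(\F)$ is described as the cokernel of $j_!\F\to j_*\F$, where $j_!$ is Deligne's extension by zero \cite{Del66}. We replace $j_*\F$ by the first term of a Godement or \v Cech resolution. This adds sections, but it adds no lattices.\medskip

(2) Inside the original category, no correction of $\T_Z$ by Ind objects restores exactness. Write $q$ for the functor sending a relative Tate object to a lattice, regarded in $\Pro(\Coh(X))/\Coh_Z(X)$.

\begin{theorem}\label{thm:lift}
Let $X$ be Noetherian and semi-separated. There is an exact functor $\Sb\colon\Coh(U)\to\elTate(\Coh(X),\Coh_Z(X))$ with $q\Sb\cong q\T_Z$ if and only if $j$ is affine.
\end{theorem}

If one only asks for the correct map in $K$-theory, then even ordinary Tate objects often suffice, in any codimension.

\begin{theorem}\label{thm:retract}
Let $Z$ be a closed subscheme of a Noetherian scheme $X$, with complement $U$. Suppose given a semi-separated Noetherian scheme $X'$, a flat morphism $g\colon X'\to X$ inducing an isomorphism $g^{-1}(Z)\cong Z$, and an affine morphism $\rho\colon X'\to Z$ extending this isomorphism. Then $\partial\colon\Omega K_{\Coh(U)}\to K_{\Coh(Z)}$ is the index of an exact functor
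\[
\Coh(U)\longrightarrow\elTate(\Coh(Z)).
\]
The hypothesis holds if $X$ is affine over a ring $k$ and $Z$ is smooth over $k$, and also if $Z$ is a reduced closed point whose local ring contains a field.
\end{theorem}

For the punctured plane, the functor sends $\Oc$ to $k[[x,y]][x^{-1}]\oplus k[[x,y]][y^{-1}]$, with the diagonal copy of $k[[x,y]]$ as a lattice. In mixed characteristic there is an obstruction, and for reduced local rings it is the only one.

\begin{theorem}\label{thm:local}
Let $(R,\mm)$ be a reduced Noetherian local ring, $X=\Spec R$ and $Z=\{\mm\}$. Consider exact functors $\Sb\colon\Coh(U)\to\elTate(\Coh(X),\Coh_Z(X))$. The following are equivalent.
\begin{itemize}
\item[(a)] There is an $\Sb$ with $\mathsf i\circ\Sb\simeq\partial$.
\item[(b)] There is an $\Sb$ such that $\partial\colon K_1(\Coh(U))\to K_0(\Coh(Z))$ vanishes on $\ker K_1(\Sb)$.
\item[(c)] For every minimal prime $\pp$ with $\dim R/\pp\ge2$, the ring $R/\pp$ contains a field.
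\end{itemize}
Moreover, for any Noetherian local ring $R$, an $R$-linear $\Sb$ as in \emph{(a)} or \emph{(b)} exists if and only if $\dim R\le1$.
\end{theorem}

Thus for $R=\mathbb Z_p[[x]]$, no exact functor whatsoever can serve as the first arrow of \eqref{eqn:bgw}. The same is true for a closed point of $\mathbb A^1_{\mathbb Z}$ (Example \ref{ex:line}). We do not know whether an exact $\Sb$ with $\mathsf i\circ\Sb\simeq\partial$ exists for all $X$ over a field and all $Z$ of positive dimension.\medskip

The closest earlier work, besides \cite{BGW17}, is \cite{BGW21}. There an exact Tate realisation is constructed under an affineness hypothesis. Without it, and for quasi-compact quasi-separated schemes, one has a functor from perfect complexes to a stable Calkin category. Hennion \cite{Hen17} treats punctured discs of higher dimension as Tate \emph{complexes}, and Efimov \cite[\S 6]{Efi24} relates stable Tate objects to extensions of categories. The results above concern exact categories, where lattices are subobjects and form a poset. The index map comes from \cite{BGW18}, and the delooping argument behind it from Saito \cite{Sai15}. That this argument also applies to Hochschild and cyclic homology was observed by Braunling \cite{Bra17}. Our passage to all localising invariants is equally formal. The new ingredients are the exact functors and the obstructions.

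\section{Recollection on Localisation}

We fix a sufficiently large infinite cardinal $\kappa$. It bounds all Ind and Pro diagrams, and the stalks of all sheaves, and it is suppressed from the notation. We write $\Mod(X)$ for the category of $\Oc_X$-modules. A scheme is \emph{semi-separated} if its diagonal is affine.

A \emph{localising invariant} $E$ is a functor from small stable $\infty$-categories to spectra which sends exact sequences, in the sense of \cite{BGT13}, to fibre sequences. We impose no condition on filtered colimits. For an exact category $\D$ we put $E(\D)=E(D^b(\D))$. A short exact sequence of exact functors $F'\hookrightarrow F\twoheadrightarrow F''$ gives $E(F)\simeq E(F')+E(F'')$, a property we call additivity. By the Eilenberg swindle, $E$ therefore vanishes on exact categories with exact countable sums or products. This applies to $\Ind(\D)$ and $\Pro(\D)$.

We use Schlichting's notion of an $s$-filtering subcategory \cite{Sch04}, in the form of \cite[Definition 2.5]{BGW17}. If $\C\subset\D$ is right $s$-filtering, the exact category $\D/\C$ is obtained by inverting the admissible monics with cokernel in $\C$, and these admit a calculus of fractions \cite[\S 2.2]{BGW16}. Thus a morphism $A\to B$ in $\D/\C$ is a morphism $A_1\to B$ defined on an admissible subobject with $A/A_1\in\C$, up to shrinking $A_1$. If $\C$ is also idempotent complete, then $D^b(\C)\to D^b(\D)\to D^b(\D/\C)$ is exact \cite[Proposition 2.6]{Sch04}. We obtain a boundary map $\partial\colon\Omega E(\D/\C)\to E(\C)$.

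Let $R_n(\D,\C)$ be the exact category of chains of admissible monics $A_0\hookrightarrow\cdots\hookrightarrow A_n$ in $\D$ with all $A_l/A_k\in\C$. Taking $A_n$, respectively the quotients $A_l/A_k$, gives a span of simplicial exact categories
\begin{equation}\label{eqn:wald}
\D/\C\longleftarrow R_\bullet(\D,\C)\longrightarrow S_\bullet\C .
\end{equation}
For $K$-theory the next lemma goes back to Waldhausen \cite[\S 1.5]{Wal85} and Schlichting; see \cite[Proposition 4.1 and Theorem 4.3]{BGW17}. We include the argument for general $E$.

\begin{lemma}\label{lemma:wald}
Let $\C\subset\D$ be idempotent complete and right $s$-filtering. Then $\Omega|E(S_\bullet\C)|\simeq E(\C)$, the map $|E(R_\bullet(\D,\C))|\to E(\D/\C)$ is an equivalence, and the map $\Omega E(\D/\C)\to E(\C)$ defined by \eqref{eqn:wald} is $\partial$.
\end{lemma}

\begin{proof}
Embed $\D$ in $R_n(\D,\C)$ as the constant chains. By additivity $E(\D)\to E(R_n(\D,\C))\to E(S_n\C)$ is a split cofibre sequence. Realising, we get a map of cofibre sequences
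\[
\xymatrix{
E(\C)\ar[r]\ar[d] & |E(R_\bullet(\C,\C))|\ar[r]\ar[d] & |E(S_\bullet\C)|\ar@{=}[d]\\
E(\D)\ar[r] & |E(R_\bullet(\D,\C))|\ar[r] & |E(S_\bullet\C)|.
}
\]
Since $R_\bullet(\C,\C)$ is the simplicial path object of $S_\bullet\C$, the upper middle term vanishes. This gives the first equivalence, and fixes the sign of $\partial$. It also identifies the lower middle term with the cofibre of $E(\C)\to E(\D)$, and the lower right arrow with the connecting map. The left arrow of \eqref{eqn:wald} is the quotient functor on $\D$ and is zero on $R_\bullet(\C,\C)$. So it induces the canonical map from this cofibre to $E(\D/\C)$, which is an equivalence.
\end{proof}

Now let $\C\subset\D$ be extension-closed. Following \cite[Definition 3.3]{BGW17}, $\Ind(\D,\C)\subset\Lex(\D)$ consists of the directed colimits of admissible monics in $\D$ with cokernels in $\C$. One defines $\Pro(\D,\C)$ dually, and $\elTate(\D,\C)=\Ind(\Pro(\D),\C)$. A \emph{relative lattice} in $V\in\elTate(\D,\C)$ is an admissible subobject $L\in\Pro(\D)$ with $V/L\in\Ind(\C)$. We will quote the following facts.

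\begin{proposition}[{\cite[Theorem 3.7, Proposition 3.12]{BGW16}, \cite[Lemma 3.6, Propositions 3.21, 3.22]{BGW17}}]\label{prop:quoted}\mbox{}
\begin{itemize}
\item[(a)] $\Ind(\D,\C)$ is extension-closed in $\Lex(\D)$. Each of its short exact sequences can be \emph{straightened}: it is a directed colimit of short exact sequences in $\D$, whose three terms form diagrams of admissible monics with cokernels in $\C$. The outer diagrams may be taken to be reindexings of given presentations.
\item[(b)] $\D\subset\Ind(\D,\C)$ is left $s$-filtering, and $\Ind(\C)/\C\to\Ind(\D,\C)/\D$ is an exact equivalence.
\item[(c)] $\Pro(\D)\subset\elTate(\D,\C)$ is left $s$-filtering, and the inclusion of $\Ind(\C)$ induces an exact equivalence $\Ind(\C)/\C\simeq\elTate(\D,\C)/\Pro(\D)$.
\item[(d)] If $\D$ is idempotent complete and $\C\subset\D$ is right $s$-filtering, then so is $\C\subset\Pro(\D)$, and passing to a relative lattice defines an exact functor $q\colon\elTate(\D,\C)\to\Pro(\D)/\C$.
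\end{itemize}
\end{proposition}

Finally, let $X$ be Noetherian and let $\Ic$ be an ideal sheaf defining $Z$. The Artin--Rees Lemma shows that the Serre subcategory $\Coh_Z(X)\subset\Coh(X)$ is right s-filtering: a coherent subsheaf of $N$ supported on $Z$ embeds in $N/\Ic^nN$ for large $n$. The quotient is $\Coh(U)$ by \cite{Gab62}. Artin--Rees also shows that the completion
\[
\Coh(X)\longrightarrow\Pro(\Coh_Z(X)),\qquad N\longmapsto\widehat N=(N/\Ic^nN)_n,
\]
is exact. It is the identity on $\Coh_Z(X)$.

\section{Dual Relative Tate Objects}

We begin with the target category, and then turn to the functors of geometric origin.

\begin{definition}
An \emph{ambient pair} $(\M,\C)$ consists of an abelian category $\M$ with exact countable direct sums, and a full additive subcategory $\C$ closed under kernels, cokernels and extensions. Its category of \emph{dual relative Tate objects} is
\[
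\dTate(\M,\C):=\Pro(\M,\C).
\]
We regard it as an extension-closed subcategory of the abelian category $\allPro(\M)$ of all Pro objects. A \emph{lattice} in $V\in\allPro(\M)$ is a subobject $L\in\Pro(\C)$ with $V/L\in\M$.
\end{definition}

The examples we need have $\C=\Coh_Z(X)$, with $\M$ equal to $\Mod(X)$, to $\QCoh(X)$, or to the category $\QCoh_Z(X)=\Ind(\Coh_Z(X))$ of quasi-coherent sheaves supported on $Z$. An exact functor of ambient pairs induces an exact functor on dual relative Tate objects, which takes lattices to lattices.

\begin{lemma}\label{lemma:lattices}
Let $(\M,\C)$ be an ambient pair.
\begin{itemize}
\item[(a)] An object of $\allPro(\M)$ lies in $\dTate(\M,\C)$ if and only if it has a lattice.
\item[(b)] If $L\subset L'$ are lattices in $V$, then $L'/L\in\C$.
\item[(c)] Every short exact sequence in $\dTate(\M,\C)$ contains a short exact sequence of lattices. The subcategory $\Pro(\C)$ is extension-closed.
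\item[(d)] The inclusions $\M\subset\dTate(\M,\C)$ and $\C\subset\Pro(\C)$ are right $s$-filtering, and the induced functor $\Pro(\C)/\C\to\dTate(\M,\C)/\M$ is an exact equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $V=(V_i)$ is a diagram of epimorphisms with kernels in $\C$, then $\ker(V\to V_i)$ is a lattice. Conversely, an object with a lattice is an extension of two objects of $\dTate(\M,\C)$.

(b) The object $L'/L$ lies in $\allPro(\C)$. It also lies in $\M$, being the kernel of $V/L\to V/L'$. Its identity therefore factors through an object of $\C$, and $\C$ is closed under retracts.

(c) Straighten the sequence by the dual of Proposition \ref{prop:quoted}(a), and take the kernels of the projections to one level. If the outer terms are presented by diagrams in $\C$, then so is the middle term.

(d) This is dual to Proposition \ref{prop:quoted}(b).
\end{proof}

\subsection{Comparison with Tate Objects}

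When the discrete part is supported on $Z$ as well, we get back ordinary Tate objects.

\begin{lemma}\label{lemma:theta}
Let $X$ be Noetherian, $\C=\Coh_Z(X)$ and $\M=\QCoh_Z(X)$. There is an exact functor $\Theta\colon\dTate(\M,\C)\to\elTate(\C)$ which is the identity on $\Pro(\C)$ and takes lattices to lattices.
\end{lemma}

\begin{proof}
Put $\Theta V=\Hom(-,V)\in\Lex(\Pro(\C))$, and let $L\subset V$ be a lattice. For a coherent subsheaf $c\subset V/L$, the preimage $L_c\subset V$ is again a lattice. Any map from an object of $\Pro(\C)$ to $V/L$ factors through an object of $\C$, and hence through some $c$. It follows that $\Theta V=\varinjlim_c L_c$. This is an elementary Tate object, in which $L$ is a lattice.

Let $V'\hookrightarrow V\twoheadrightarrow V''$ be exact, and choose an exact sequence of lattices $L'\hookrightarrow L\twoheadrightarrow L''$ inside it. Then $V'/L'\hookrightarrow V/L\twoheadrightarrow V''/L''$ is exact in $\M$. For $c\subset V/L$, let $c'=c\cap(V'/L')$ and let $c''$ be the image of $c$ in $V''/L''$. The sequence $L'_{c'}\hookrightarrow L_c\twoheadrightarrow L''_{c''}$ is exact, and the $c'$ and $c''$ exhaust $V'/L'$ and $V''/L''$. So $\Theta$ sends the given sequence to a directed colimit of exact sequences, which is exact.
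\end{proof}

\subsection{The Exact Realisation}

Let $j\colon U\hookrightarrow X$ be an open immersion of Noetherian schemes, and let $\M$ be $\Mod(X)$ or $\QCoh(X)$.

\begin{definition}
An \emph{envelope} of $j$ in $\M$ is an additive functor $G'\colon\Coh(U)\to\Mod(U)$ with a natural monomorphism $\F\hookrightarrow G'\F$, such that $G:=j_*G'$ is an exact functor $\Coh(U)\to\M$.
\end{definition}

An envelope gives a natural monomorphism $j_*\F\hookrightarrow G\F$.

\begin{example}\label{ex:envelopes}\mbox{}
\begin{enumerate}
\item The Godement construction $G\F(W)=\prod_{u\in W\cap U}\F_u$ is exact on the sections over each open $W\subset X$. It gives a canonical envelope in $\Mod(X)$ for every $j$.
\item Let $X$ be semi-separated and let $U=\bigcup_a U_a$ be a finite affine open cover. The inclusions $j_a\colon U_a\to X$ are affine morphisms, so $G\F=\bigoplus_a j_{a*}(\F|_{U_a})$ gives an envelope in $\QCoh(X)$.
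\item If $j$ is affine, we may take $G=j_*$.
\end{enumerate}
All three functors are $\Gamma(X,\Oc_X)$-linear.
\end{example}

For $\F\in\Coh(U)$, let $\Lat(\F)$ be the poset of coherent subsheaves $N\subset j_*\F$ with $N|_U=\F$. It is non-empty, because $j_*\F$ is the directed union of its coherent subsheaves. For any $N\in\Lat(\F)$ the subsheaves $\Ic^nN$ are coinitial in $\Lat(\F)$.

\begin{definition}
The \emph{Tate realisation} attached to an envelope is the Pro object
\[
\T(\F):=\big(G\F/N\big)_{N\in\Lat(\F)} .
\]
\end{definition}

The transition maps are epimorphisms with kernels in $\Coh_Z(X)$, so $\T(\F)\in\dTate(\M,\Coh_Z(X))$. If $f\colon\F_1\to\F_2$ is a morphism and $N_2\in\Lat(\F_2)$, then $j_*f$ carries all small enough $N_1\in\Lat(\F_1)$ into $N_2$. Hence $\T$ is a functor, and it is linear if $G$ is. For $N\in\Lat(\F)$, the kernel of $\T(\F)\to G\F/N$ is $\widehat N$, which is therefore a lattice.

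\begin{proposition}\label{prop:exact}
The functor $\T$ is exact. The map $N\mapsto\widehat N$ is an isomorphism from $\Lat(\F)$ to the poset of lattices in $\T(\F)$.
\end{proposition}

\begin{proof}
Let $\F'\hookrightarrow\F\twoheadrightarrow\F''$ be exact and choose $N\in\Lat(\F)$. Put $N_n=\Ic^nN$ and $N'_n=N_n\cap j_*\F'$, and let $N''_n$ be the image of $N_n$ in $j_*\F''$. Then $N_n'\in\Lat(\F')$ and $N_n''\in\Lat(\F'')$. Since $j_*$ is left exact, the upper row of
\[
\xymatrix{
0\ar[r]& N_n'\ar[r]\ar@{^{(}->}[d]& N_n\ar[r]\ar@{^{(}->}[d]& N_n''\ar[r]\ar@{^{(}->}[d]&0\\
0\ar[r]& G\F'\ar[r]& G\F\ar[r]& G\F''\ar[r]&0
}
\]
is exact. The lower row is exact by assumption, so the cokernels of the vertical maps form a short exact sequence. The sheaves $N''_n=\Ic^nN''_0$ are coinitial in $\Lat(\F'')$. The sheaves $N'_n=\Ic^nN\cap N'_0$ are coinitial in $\Lat(\F')$ by Artin--Rees. Hence $\T(\F')\to\T(\F)\to\T(\F'')$ is represented by a tower of short exact sequences, and is exact.

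Now let $L\subset\T(\F)$ be a lattice. The map $\T(\F)\to\T(\F)/L$ has constant target, so it factors through some $G\F/N$. Thus $\widehat N\subset L$. By Lemma \ref{lemma:lattices}(b), $L/\widehat N$ is a coherent subsheaf of $G\F/N$ supported on $Z$. Its preimage $N_1\subset G\F$ is coherent, with $N_1|_U=\F$. As $G\F=j_*G'\F$, the inclusion of $N_1$ factors through $j_*j^*N_1=j_*\F$. So $N_1\in\Lat(\F)$ and $L=\widehat N_1$. For $N\subset N_1$ we recover $N_1/N$ as the subobject $\widehat N_1/\widehat N$ of $G\F/N$. This shows that the map is injective and reflects inclusions.
\end{proof}

\section{The Dual Index Map}

Fix an ambient pair $(\M,\C)$. The following definition is that of \cite{BGW18} and \cite[\S 4]{BGW17}, read for our lattices.

\begin{definition}
Let $\Gr_n(\M,\C)$ be the category of chains $L_0\subset\cdots\subset L_n\subset V$, where $V\in\dTate(\M,\C)$ and the $L_k$ are lattices in $V$. Omitting and repeating lattices defines the \emph{Sato complex} $\Gr_\bullet(\M,\C)$. Taking $V$, respectively the quotients $L_l/L_k$, defines the span
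\begin{equation}\label{eqn:span}
\dTate(\M,\C)\longleftarrow\Gr_\bullet(\M,\C)\longrightarrow S_\bullet\C .
\end{equation}
\end{definition}

By the Snake Lemma and Lemma \ref{lemma:lattices}, these chains are closed under extensions among all diagrams of the same shape in $\allPro(\M)$. So \eqref{eqn:span} is a span of simplicial exact categories. We write
\[
q\colon\dTate(\M,\C)\longrightarrow\dTate(\M,\C)/\M\simeq\Pro(\C)/\C
\]
for the quotient functor. As before, it sends an object to any of its lattices.

\begin{proposition}\label{prop:index}
For every localising invariant $E$, both arrows of \eqref{eqn:span} become equivalences after applying $|E(-)|$. The resulting equivalence
\[
\Index\colon\Omega E(\dTate(\M,\C))\longrightarrow E(\C)
\]
is the composite of $q$ with the boundary map $\Omega E(\Pro(\C)/\C)\to E(\C)$.
\end{proposition}

\begin{proof}
Forgetting $V$ gives the middle arrow of a $2$-commutative diagram
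\[
\xymatrix{
\dTate(\M,\C)\ar[d]_q & \Gr_\bullet(\M,\C)\ar[l]\ar[r]\ar[d]^{\phi} & S_\bullet\C\ar@{=}[d]\\
\Pro(\C)/\C & R_\bullet(\Pro(\C),\C)\ar[l]\ar[r] & S_\bullet\C .
}
\]
The left square commutes because $q$ inverts $L_n\hookrightarrow V$. Since $E(\M)=0$, the map $E(q)$ is an equivalence.

In degree $n$, the functor $\phi$ has the section $(L_\bullet)\mapsto(L_\bullet\subset L_n)$. There is a short exact sequence of exact endofunctors of $\Gr_n(\M,\C)$,
\[
(L_\bullet\subset L_n)\hookrightarrow(L_\bullet\subset V)\twoheadrightarrow(0\subset V/L_n),
\]
whose last term factors through $\M$. By additivity $E(\phi)$ is an equivalence in each degree.

It remains to treat the lower row. By Lemma \ref{lemma:wald}, its left arrow becomes an equivalence and the row computes the boundary map. That map is an equivalence because $E(\Pro(\C))=0$.
\end{proof}

\begin{rmk}\label{rmk:spaces}
Let $E=\mathbb K$ be non-connective $K$-theory. The infinite loop space of $\Omega\mathbb K(\D)$ is $\Omega K_\D$ for every exact category $\D$, and that of $\mathbb K(\C)$ is $K_\C$. The additivity arguments above also show that $\Gr_n(\M,\C)\to S_n\C$ is an equivalence on connective $K$-theory. So on spaces $\Index$ is the zig-zag
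\[
\Omega K_{\dTate(\M,\C)}\xleftarrow{\ \simeq\ }\Omega^2|S_\bullet\Gr_\bullet(\M,\C)^\times|\longrightarrow\Omega^2|S_\bullet S_\bullet\C^\times|\simeq K_\C ,
\]
just as in \cite[\S 4]{BGW17}. Exact functors which preserve lattices induce maps of these spans. In particular, exact functors of pairs and the functor $\Theta$ of Lemma \ref{lemma:theta} commute with index maps.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\T$ be the Tate realisation attached to envelope (1) of Example \ref{ex:envelopes}, or to envelope (2) in the semi-separated case. Exactness and assertion (2) are Proposition \ref{prop:exact}. Put $\C=\Coh_Z(X)$.

For $N\in\Coh(X)$, the image $\overline N$ of $N\to j_*j^*N$ lies in $\Lat(j^*N)$. The maps $N/\Ic^nN\to G(j^*N)/\Ic^n\overline N$ define a morphism
\[
\eta_N\colon\widehat N\longrightarrow\T(j^*N),
\]
natural in $N$. It is the completion of $N\twoheadrightarrow\overline N$, followed by the inclusion of a lattice. The first map is an admissible epic with kernel in $\C$, and the second is an admissible monic with cokernel in $\M$. Hence $q(\eta_N)$ is invertible, and we obtain a $2$-commutative diagram of exact functors
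\[
\xymatrix{
\C\ar[r]\ar@{=}[d] & \Coh(X)\ar[r]^{j^*}\ar[d]^{N\mapsto\widehat N} & \Coh(U)\ar[d]^{q\T}\\
\C\ar[r] & \Pro(\C)\ar[r] & \Pro(\C)/\C .
}
\]
Applying $E$ gives a map of fibre sequences. So the upper boundary map is the composite of $q\T$ with the lower one. By Proposition \ref{prop:index} this composite is $\Index\circ\T$.
\end{proof}

\begin{rmk}\label{rmk:affine}
The proof works for any envelope. If $j$ is affine and $G=j_*$, then $\T$ takes values in $\dTate(\QCoh_Z(X),\Coh_Z(X))$, and $\Theta\T(\F)=\varinjlim_{N\in\Lat(\F)}\widehat N=\T_Z(\F)$. This recovers \eqref{eqn:bgw} for affine $j$. For every $j$, the functor $q\T$ sends $\F$ to $\widehat N$, for any $N\in\Lat(\F)$. It is thus the exact functor $q\T_Z$ through which \cite{BGW17} define the first arrow of \eqref{eqn:bgw}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Put $Z'=g^{-1}(Z)$ and $U'=g^{-1}(U)$, and let $i\colon Z\to X$ be the inclusion. Since $\rho$ is affine, $\rho_*$ is exact on quasi-coherent sheaves. A coherent sheaf supported on $Z'$ has a finite filtration by coherent $\Oc_{Z'}$-modules, so $\rho_*$ sends it to a coherent sheaf. Let $\T'$ be the realisation for $U'\subset X'$ given by Theorem \ref{thm:main} with ambient category $\QCoh(X')$. Consider the exact functor
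\[
\Theta\,\rho_*\,\T' g^*\colon\Coh(U)\longrightarrow\elTate(\Coh(Z)),
\]
where $\Theta$ is taken for the pair $(\QCoh(Z),\Coh(Z))$.

Let $\partial$ and $\partial'$ be the boundary maps with values in $K_{\Coh_Z(X)}$ and $K_{\Coh_{Z'}(X')}$. By Theorem \ref{thm:main} and Remark \ref{rmk:spaces}, the index of our functor is $\rho_*\partial'g^*\simeq\rho_*g^*\partial$. Base change gives $\rho_*g^*i_*\cong\mathrm{id}_{\Coh(Z)}$. Hence $\rho_*g^*$ is inverse to the d\'evissage equivalence $i_*$ of \cite[\S 5]{Qui73}, which proves the first claim.

If $X=\Spec R$ and $Z=\Spec R/I$ is smooth over $k$, formal smoothness provides a section of $\widehat R\to R/I$. We take $X'=\Spec\widehat R$. If $Z=\{z\}$ and $\Oc_{X,z}$ contains a field, we take $X'=\Spec\widehat\Oc_{X,z}$, and Cohen's theorem provides a coefficient field.
\end{proof}

\section{Obstructions to Exactness}

In this section $\D=\Coh(X)$ and $\C=\Coh_Z(X)$, and $\Sb$ denotes an exact functor $\Coh(U)\to\elTate(\D,\C)$. We do not assume that $\Sb$ is linear over any ring other than $\mathbb Z$.

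\subsection{Corrections by Ind Objects}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
If $j$ is affine, then $\T_Z$ is exact. Conversely, suppose that $q\Sb\cong q\T_Z$. Let $W=\Spec R\subset X$ be an affine open, let $I=(f_1,\dots,f_r)$ define $Z\cap W$, and let $\widehat R$ be the $I$-adic completion. We must show that $W^\circ=W\cap U$ is affine.

\emph{Step 1.} For $L=(L_i)\in\Pro(\D)$ put $\Lambda(L)=\varprojlim_i\Gamma(W,L_i)$. Extend $\Lambda$ to $\elTate(\D,\C)$ by directed colimits. If $L_1\subset L$ has quotient in $\C$, then $\Lambda(L_1)\to\Lambda(L)$ is injective with $I$-power torsion cokernel. So the quasi-coherent sheaf on $W^\circ$ defined by the $R$-module $\Lambda(V)$ depends only on $q(V)$, functorially. For $V=\Sb(\F)$ we have $q(V)\cong\widehat N$ with $N\in\Lat(\F)$, and $\Lambda(\widehat N)=\widehat R\otimes_R\Gamma(W,N)$. The sheaf in question is therefore $\widehat R\otimes_R\F|_{W^\circ}$. We get $R$-linear maps
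\[
\theta_\F\colon\Lambda(\Sb\F)\longrightarrow\Gamma(W^\circ,\widehat R\otimes_R\F)=\widehat R\otimes_R\Gamma(W^\circ,\F),
\]
natural in $\F$, with $I$-power torsion cokernels.

\emph{Step 2.} We claim that $\Lambda\Sb$ preserves epimorphisms. Let $\F'\hookrightarrow\F\twoheadrightarrow\F''$ be exact. By straightening, its image under $\Sb$ is a directed colimit of exact sequences of relative lattices $L'\hookrightarrow L\twoheadrightarrow L''$. It suffices to show $\varprojlim^1\Gamma(W,L')=0$.

In $\Pro(\D)/\C$ the lattice $L'$ is isomorphic to some $\widehat N$. Every subobject of $\widehat N$ with quotient in $\C$ has the form $\widehat N_1$ with $N_1\subset N$ coherent. By the calculus of fractions, there is thus a subobject $L_1\subset L'$ with quotient in $\C$ whose inclusion factors as $L_1\to\widehat N_1\to L'$. The map $\varprojlim^1\Gamma(W,L_1)\to\varprojlim^1\Gamma(W,L')$ is onto, because $L'/L_1$ is constant. It factors through $\varprojlim^1\Gamma(W,\widehat N_1)$, which vanishes since this is a tower of surjections. The claim follows.

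\emph{Step 3.} Put $B=\Gamma(W^\circ,\Oc)$ and $B'=\widehat R\otimes_RB$. By Step 1 the image of $\theta_{\Oc_U}$ contains $I^n\cdot1\subset B'$ for some $n$. Consider the epimorphism
\[
\pi=(f_1^{n+1},\dots,f_r^{n+1})\colon\Oc_{W^\circ}^r\longrightarrow\Oc_{W^\circ}.
\]
The inclusion $w\colon W^\circ\to U$ is affine, as $X$ is semi-separated, so $w_*\pi$ is an epimorphism. Pull it back along $\Oc_U\to w_*\Oc_{W^\circ}$ and pass to a large enough coherent subsheaf. This produces an epimorphism $\F\to\Oc_U$ in $\Coh(U)$ which restricts to $\pi$. By Step 2 and naturality, the image of $\theta_{\Oc_U}$ lies in $\sum_k f_k^{n+1}B'$.

Hence $I^nB'=I^{n+1}B'$. By Nakayama's Lemma there is a $b\in IB'$ with $(1-b)I^nB'=0$. Being a module of sections over $W^\circ$, the ring $B'$ has no $I$-power torsion, so $b=1$. It follows that $B/IB=B'/IB'=0$. Thus $f_1,\dots,f_r$ generate the unit ideal of $B$. Their non-vanishing loci in $W^\circ$ are affine, and so $W^\circ$ is affine \cite[Exercise II.2.17]{Har77}.
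\end{proof}

\subsection{The Obstruction in $K_1$}

An automorphism $u$ of an object $A$ of an exact category has a class $[A,u]$ in $K_1$. If $u$ is an injective endomorphism of $N\in\D$ with cokernel in $\C$, then
\begin{equation}\label{eqn:K1}
\partial[N|_U,u]=\pm[N/uN]\in K_0(\C);
\end{equation}
see \cite[Exercise V.5.1]{Wei13}.

\begin{proposition}\label{prop:obstruction}
Let $X=\Spec R$ be Noetherian, let $Z=\{\mm\}$ be a closed point, and let $a\in\mm$. Suppose that $a$ acts injectively on $\F\in\Coh(U)$, and that $\Sb(a\cdot1_\F)=a\cdot1_{\Sb\F}$. Then $\Sb(\F/a\F)\in\Pro(\D)$. In particular, $K_1(\Sb)$ annihilates $[\F/a\F,u]$ for every automorphism $u$.
\end{proposition}

\begin{proof}
Here $\Ind(\C)$ is the category of $\mm$-power torsion modules, and $\C$ is the Serre subcategory of those of finite length. Proposition \ref{prop:quoted}(c) gives an exact $R$-linear functor $Q$ from $\elTate(\D,\C)$ to the Serre quotient $\Ind(\C)/\C$. It satisfies $Q(V)\cong V/L$ for any relative lattice $L$. Writing $A=\Sb(\F)/L$, we obtain an exact sequence
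\[
0\longrightarrow A\xrightarrow{\ a\ }A\longrightarrow Q\Sb(\F/a\F)\longrightarrow0
\]
in the Serre quotient. So the kernel $A[a]$ has finite length, and hence so has every $A[a^n]$.

The socle of $A$ lies in $A[a]$. Thus $A$ embeds in a finite sum of injective hulls of $R/\mm$, and is Artinian. Choose $n$ with $a^nA=a^{n+1}A$. Then $A=aA+A[a^n]$, so $A/aA$ has finite length, which means that $Q\Sb(\F/a\F)=0$. Therefore $\Sb(\F/a\F)$ is an extension of an object of $\C$ by a relative lattice, and lies in $\Pro(\D)$. The last assertion holds because $K_1(\Pro(\D))=0$.
\end{proof}

The hypothesis on $\Sb$ is automatic when $a$ is an integer. This is why mixed characteristic behaves differently.

\begin{example}\label{ex:line}
Let $R=\mathbb Z[x]$ and $\mm=(p,x)$. Take $\F=\Oc_U$ and $a=p$. Every exact $\Sb$ annihilates the class $[\Oc_U/p,x]$. By \eqref{eqn:K1}, the boundary of this class generates $K_0(\C)=\mathbb Z$. So $\partial$ factors through no exact functor to $\elTate(\D,\C)$. The same argument applies to any closed point $(p,f)$ of $\mathbb A^1_{\mathbb Z}$, with $f$ in place of $x$.
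\end{example}

A similar argument shows that Theorem \ref{thm:main} needs a finiteness hypothesis beyond coherence.

\begin{example}\label{ex:valuation}
Let $R$ be a valuation ring with value group $\mathbb Z^2$, ordered lexicographically, and maximal ideal $(f)$. Let $X=\Spec R$, and let $Z$ be the closed point. The ring $R$ is coherent, $\C$ consists of the modules of finite length, and $\partial[\Oc_U,f]\neq0$. Choose $0\ne a\in\bigcap_n(f^n)$, and let $\T\colon\Coh(U)\to\dTate(\Mod(X),\C)$ be exact and $R$-linear. Then $a$ is a monomorphism on $\T(\Oc_U)$. It also annihilates $\C$, and hence every lattice. So the lattices of $\T(\Oc_U)$ are zero, and $\T(\Oc_U)\in\Mod(X)$. Consequently $K_1(\T)$ annihilates $[\Oc_U,f]$, and $\partial$ does not factor through $\T$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Clearly (a) implies (b). For the converse direction we first prove the following claim, for any Noetherian local ring $R$.

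\emph{Let $\pp$ be a prime with $d=\dim R/\pp\ge2$, and let $a\in\mm\setminus\pp$. If $\Sb$ commutes with multiplication by $a$, then $\partial$ does not vanish on $\ker K_1(\Sb)$.}

Extend $a$ to a system of parameters $a,u,x_3,\dots,x_d$ of $R/\pp$. Choose a prime $\mathfrak q\supset\pp+(x_3,\dots,x_d)$ such that $R'=R/\mathfrak q$ has dimension two. Then $a,u$ is a system of parameters of the domain $R'$. Let $\F=R'|_U$, on which $a$ acts injectively. Let $N$ be the quotient of $R'/aR'$ by its $\mm$-power torsion. It is non-zero, $u$ is injective on it, and $N/uN$ has finite positive length. Moreover $N|_U=\F/a\F$. By Proposition \ref{prop:obstruction} the class $[N|_U,u]$ lies in $\ker K_1(\Sb)$, and by \eqref{eqn:K1} its boundary is non-zero. This proves the claim.

Suppose that (c) fails at $\pp$. Then $R/\pp$ has characteristic zero and residue characteristic $p>0$. The claim applies to every $\Sb$ with $a=p$, so (b) fails. If $\dim R\ge2$, the claim likewise excludes all $R$-linear $\Sb$. If $\dim R\le1$, then $j$ is affine, and the $R$-linear functor $\T_Z$ satisfies (a) by Remark \ref{rmk:affine}. This proves the last assertion of the theorem.

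Finally assume (c). Let $X_1$ be the union of the irreducible components of $X$ of dimension one, and $X_2$ the union of those of dimension at least two, both with their reduced structure. They meet at most in the closed point. As $X$ is reduced, $U$ is the disjoint union of the schemes $U_k=U\cap X_k$, and so $\Coh(U)=\Coh(U_1)\times\Coh(U_2)$. Push-forward along $X_k\to X$ commutes with boundary maps and with index maps. It therefore suffices to prove (a) for each non-empty $X_k$, and to take the direct sum of the two functors.

For $X_1$ we have just done so. The ring of $X_2$ contains $\mathbb Q$ if the residue characteristic is zero. If the residue characteristic is $p>0$, then by (c) and reducedness it contains $\mathbb F_p$. In both cases Theorem \ref{thm:retract} applies. Composing its functor with $\elTate(\Coh(Z))\to\elTate(\Coh(X_2),\Coh_Z(X_2))$, which preserves lattices, gives (a).
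\end{proof}

\end{document}
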